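\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\hdim}{\dim_{H}}
\newcommand{\ldim}{\underline{\dim}_{M}}
\newcommand{\udim}{\overline{\dim}_{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Restrictions of continuous functions,\\ one digit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

How large a closed set can one always find on which a given continuous
function on $[0,1]$ has bounded variation? Kahane and Katznelson \cite{KK}
showed that dimension $1/2$ can always be reached, and that for some
functions it cannot be exceeded. We give a short proof of both halves of
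their theorem. Theorems carry the number of their subsection.

Section 1 recalls the dimensions that are used.

Section 2 contains the main result, theorem 2.1. Part \textbf{I}, the
existence of the set, is proved in 2.2. The proof in \cite{KK} grows a tree
of sets, each with its own range of values, and alternates two replacement
procedures on a schedule. It estimates the variation through the generation
at which two points separate, and the dimension through a weak-star limit of
measures. We keep from \cite{KK} the ideas of cutting into parts of equal
measure and retaining a majority, and the factor $k^{-2}$. But we halve a
single set again and again, and at step $k$ we look only at the $k$-th binary
digit of the function. The intervals used at one step need bear no relation
to those used at another, so their number can be prescribed freely. The tree,
the schedule and the limit measure all disappear, and the variation is found
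by counting changes of digit. (Halving a set while nearly preserving the
share of every interval is a familiar device in discrepancy theory.)

Part \textbf{II}, the optimality, is proved in 2.3. As in \cite{KK}, the
example is a series of sawtooth functions in which each slope dominates the
earlier ones. Here it is given by a closed formula, and one inequality
replaces the lemmas on separated sequences and the recursive choice of
parameters. The conclusion is stronger than in \cite{KK}, since it bounds the
upper Minkowski dimension rather than the lower one. That strengthening is
due to Angel, Balka, M\'ath\'e and Peres \cite{ABMP}, who obtain it for
self-affine functions and Brownian motion from estimates of local times.
Counting occupied cells from one scale to the next is also a feature of their
proof. Subsection 2.4 treats $\mathbb R^d$-valued functions.

Section 3, which is not needed for the main result, shows that the same two
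arguments give the companion theorem of \cite{KK} on H\"older restrictions.

For Hausdorff dimension, the upper bounds in theorems 2.1 and 3.1 were first
proved by Elekes \cite{E}, using Baire category. The lower bounds were found
independently of \cite{KK} by M\'ath\'e \cite{M}, whose work we quote from the
account in \cite{ABMP}.

\subsection*{Notations and terminology.}
Lebesgue measure is written $|A|$. For a function $f$ and a set $E$, we let
$\osc(f,E)$ be the diameter of $f(E)$, and
\[
\var(E,f)=\sup\Bigl\{\sum_{i=1}^{m}|f(x_i)-f(x_{i-1})| :
x_0<\dots<x_m \text{ in } E\Bigr\}.
\]
The sawtooth $\vp(x)=\operatorname{dist}(x,2\mathbb Z)$ takes its values in
$[0,1]$ and has slope $\pm1$ between consecutive integers.

\section{Dimensions}

\subsection{Minkowski dimensions.}
Suppose that it takes $L_n$ intervals of length $1/n$ to cover
$E\subset[0,1]$. The lower and upper limits of $\log L_n/\log n$ are the
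Minkowski dimensions $\ldim E$ and $\udim E$.

Since $\log (k+1)!\sim\log k!$ and $k=o(\log k!)$, factorial scales suffice
and exponential factors do not matter. That is, for constants $a,b,B>0$,
\begin{equation}\label{box}
\text{if $O(B^k k!^{a})$ intervals of length $k!^{-b}$ cover $E$ for all $k$,
then $\udim E\le a/b$.}
\end{equation}

\subsection{Hausdorff dimension.}
The number $\hdim E$ is the infimum of those $c>0$ for which $E$ has
countable covers by open intervals $I_i$ with $\sum|I_i|^c$ arbitrarily
small. One always has $\hdim E\le\ldim E\le\udim E$.

\section{Restrictions of bounded variation}

\subsection{The main theorem.}
\begin{theorem}
\textbf{\upshape I:} Every continuous $f:[0,1]\to\mathbb R$ admits a closed
set $G\subset[0,1]$ with $\hdim G\ge 1/2$ and $\var(G,f)<\infty$.

\smallskip
\textbf{\upshape II:} The continuous function
\[
F(x)=\sum_{k=1}^{\infty}\frac{\vp(k!^2x)}{k!}
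\]
has infinite variation on every set $E\subset[0,1]$ with $\udim E>1/2$, hence
on every set with $\ldim E>1/2$ or $\hdim E>1/2$.
\end{theorem}

\subsection{Proof of part I.}
We may assume $0\le f<1$. Write $f=\sum_{k\ge1}2^{-k}\ve_k$, where
$\ve_k(x)\in\{0,1\}$ is the $k$-th binary digit of $f(x)$, and put
$n_k=\lceil 2^k/k^2\rceil$.

Start with $A_0=[0,1]$. Given the Borel set $A_{k-1}$, cut $[0,1]$ into $n_k$
intervals, the \emph{$k$-blocks}, that contain equal measures of $A_{k-1}$.
In each block, $\ve_k$ takes one of its two values on at least half of the
measure of $A_{k-1}$. So in each block we can keep a Borel subset of
$A_{k-1}$, of exactly half the measure, on which $\ve_k$ is constant. Let
$A_k$ be the union of what is kept, so that $|A_k|=2^{-k}$, and set
$G=\bigcap_k\overline{A_k}$.

\medskip\noindent\emph{Variation.}
Let $x_0<\dots<x_m$ lie in $A_k$. For $j\le k$ these points lie in $A_j$, so
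the digit $\ve_j$ changes fewer than $n_j$ times along them. The digits after
the $k$-th contribute between $0$ and $2^{-k}$ to $f$. Hence
\[
\sum_{i=1}^m|f(x_i)-f(x_{i-1})|\le\sum_{j\le k}n_j2^{-j}+m2^{-k}\le 3+m2^{-k}.
\]
By continuity the same bound holds for points of $\overline{A_k}$. For points
of $G$ we can let $k\to\infty$, and so $\var(G,f)\le3$.

\medskip\noindent\emph{Dimension.}
Consider the probability measures $\mu_k(S)=2^k|A_k\cap S|$. Both $\mu_{k-1}$
and $\mu_k$ give mass $1/n_k$ to each $k$-block. An interval $I$ meets at
most two $k$-blocks without containing them, so
$\mu_k(I)\le\mu_{k-1}(I)+2/n_k$. As $\mu_l(I)\le2^k|I|$ for $l\le k$, it
follows that
\begin{equation}\label{mass}
\mu_l(I)\le 2^k|I|+\sum_{j>k}\frac{2}{n_j}\qquad\text{for all }k,l\ge0.
\end{equation}
Fix $c<1/2$. If $4^{-k-1}<|I|\le4^{-k}$, the right side is
$O\bigl((k+1)^22^{-k}\bigr)$. Therefore $\mu_l(I)\le C|I|^c$, with $C$
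independent of $l$ and $I$. If open intervals $I_i$ cover $G$, then by
compactness they cover some $\overline{A_l}$, and
\[
1\le\sum\mu_l(I_i)\le C\sum|I_i|^c.
\]
Thus $\hdim G\ge1/2$.\qed

\begin{remark}
Part \textbf{I} holds for Lebesgue measurable $f$ as well (see \cite{M}). By
Lusin's theorem, $f$ is continuous on a compact set $K$ of positive measure.
Start with $A_0=K$ and divide each $\mu_k$ by $|K|$. The first term on the
right of \eqref{mass} is divided by $|K|$, and nothing else changes.
\end{remark}

\subsection{Proof of part II.}
Suppose $V=\var(E,F)<\infty$. Divide $[0,1]$ into $k!^2$ equal closed
intervals, the \emph{$k$-cells}, and let $M_k$ be the number of them that
meet $E$.

On a $k$-cell the first $k$ terms of $F$ add up to an affine function, whose
slope has absolute value at least $k!-\sum_{1\le j<k}j!\ge k!/2$. The
remaining terms add up to a number between $0$ and $2/(k+1)!$. So for each
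$k$-cell $J$ that meets $E$,
\begin{equation}\label{cell}
\frac{k!}{2}\operatorname{diam}(E\cap J)\le\osc(F,E\cap J)+\frac{2}{(k+1)!}.
\end{equation}
A set of diameter $\delta$ meets at most $(k+1)!^2\,\delta+2$ of the
$(k+1)$-cells, and the oscillations in \eqref{cell} have sum at most $V$.
Summing over $J$ gives
\[
M_{k+1}\le(4k+6)M_k+2(k+1)\,(k+1)!\,V.
\]
The numbers $m_k=M_k/k!$ therefore satisfy $m_{k+1}\le5m_k+2(k+1)V$. Hence
$M_k=O(5^kk!)$, and $\udim E\le1/2$ by \eqref{box}.\qed

\begin{remark}
If $(k+1)!^{-2}<|x-y|\le k!^{-2}$, then
\[
|F(x)-F(y)|\le\tfrac32k!\,|x-y|+\frac{2}{(k+1)!}\le4|x-y|^{1/2}.
\]
Kahane and Katznelson asked whether every H\"older function of order $\alpha$
has bounded variation on a set of dimension $1/(2-\alpha)$. So $F$ gives a
negative answer for $\alpha\le1/2$. The complete answer is in \cite{ABMP}.
\end{remark}

\subsection{$\mathbb R^d$-valued functions.}
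\begin{theorem}
\textbf{\upshape I:} Every continuous $f:[0,1]\to\mathbb R^d$ admits a closed
set $G$ with $\hdim G\ge1/(d+1)$ and $\var(G,f)<\infty$.

\smallskip
\textbf{\upshape II:} Let $e_1,e_2,\dots$ run cyclically through the standard
basis of $\mathbb R^d$. Then
\[
F(x)=\sum_{k=1}^\infty\frac{\vp(k!^{d+1}x)}{k!}\,e_k
\]
has infinite variation on every set $E\subset[0,1]$ with $\udim E>1/(d+1)$.
\end{theorem}

\begin{proof}
The construction in 2.2 and the inequality \eqref{mass} are valid for any
positive integers $n_k$ and any Borel functions $\ve_k$ with values in
$\{0,1\}$. Take $n_k=\lceil2^{\theta k}k^{-p}\rceil$, with $\theta,p>0$. The
sum in \eqref{mass} is then $O\bigl((k+1)^p2^{-\theta k}\bigr)$. Choosing $k$
so that $2^{-(1+\theta)k}$ is comparable with $|I|$, we get
\begin{equation}\label{theta}
\sup_l\mu_l(I)\le C_c|I|^c\qquad\text{for every } 0<c<\frac{\theta}{1+\theta}.
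\end{equation}

For part \textbf{I}, assume that $f$ takes values in $[0,1)^d$, and list the
digits of its coordinates in turn:
$f=\sum_k2^{-\lceil k/d\rceil}\ve_ke_k$. Use $\theta=1/d$ and $p=2$. Counting
changes of digit as in 2.2 gives $\var(G,f)\le\sum n_k2^{-k/d}<\infty$, and
\eqref{theta} gives $\hdim G\ge1/(d+1)$.

For part \textbf{II}, use $k$-cells of length $k!^{-d-1}$ and look at the
coordinate of $F$ along $e_k$. On a $k$-cell the first $k$ terms give it a
slope of absolute value at least $k!^d/2$, and the next term that affects it
has index $k+d$. So \eqref{cell} becomes
\[
\frac{k!^d}{2}\operatorname{diam}(E\cap J)\le\osc(F,E\cap J)+\frac{2}{(k+d)!}.
\]
Since $(k+d)!\ge(k+1)^{d-1}(k+1)!$, the count in 2.3 now gives
$m_{k+1}\le5m_k+2(k+1)^dV$. Again $M_k=O(5^kk!)$, and \eqref{box} applies.
\end{proof}

\section{H\"older restrictions}

\subsection{The companion theorem.}
Following \cite{KK}, we write $f|_E\in\Lip_\alpha$ if each $x\in E$ has a
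constant $K(x)$ such that $|f(x)-f(y)|\le K(x)|x-y|^\alpha$ for all $y\in E$
near $x$. For bounded $f$ the words ``near $x$'' can be dropped.

\begin{theorem}
Let $0<\alpha<1$.

\smallskip
\textbf{\upshape I:} Every continuous $f:[0,1]\to\mathbb R$ admits a closed
set $E$ with $\hdim E=1-\alpha$ and $f|_E\in\Lip_\alpha$, with a constant
independent of the point.

\smallskip
\textbf{\upshape II:} Let $F(x)=\sum_{k\ge1}2^kk!^{-\alpha}\vp(k!\,x)$. If
$F|_E\in\Lip_\alpha$, then $\hdim E\le1-\alpha$.
\end{theorem}

\subsection{Proof of part I.}
Assume $0\le f<1$. Carry out the construction of 2.2 with
$n_k=\lceil2^{\theta k}k^{-p}\rceil$, where $\theta=1/\alpha-1$ and
$p=2+2/\theta$. We shall remove from $G$ the points that are close to an
endpoint of a block.

The blocks of the first $k$ steps have $O(2^{\theta k}k^{-p})$ endpoints in
all. Let $U_k$ be the union of the open intervals of radius
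$\delta_k=2^{-k/\alpha}$ centered at these endpoints. Apply \eqref{mass} to
each of these intervals, with $r=k+\lceil(2/\theta)\log_2k\rceil$ in place of
$k$. This gives
\[
\sup_l\mu_l(U_k)=O\bigl(k^{-p}2^{r-k}+(r/k)^p2^{-\theta(r-k)}\bigr)=O(k^{-2}).
\]
So for a suitable $k_0$ the open set $U=\bigcup_{k\ge k_0}U_k$ satisfies
$\mu_l(U)\le1/2$ for all $l$. Put $E=G\setminus U$.

If open intervals $I_i$ cover $E$, then together with $U$ they cover some
$\overline{A_l}$, whence $\sum\mu_l(I_i)\ge1/2$. By \eqref{theta},
$\hdim E\ge\theta/(1+\theta)=1-\alpha$.

Let $x<y$ be points of $E$ with $\delta_{k+1}\le y-x<\delta_k$ and
$k\ge k_0$. Then $[x,y]$ contains no endpoint of a block of the first $k$
steps. So at all points of $A_k$ close enough to $x$ or to $y$, the first $k$
digits of $f$ are the same. By continuity,
\[
|f(x)-f(y)|\le2^{-k}\le2|x-y|^\alpha.
\]
For $y-x\ge\delta_{k_0}$ it is enough that $f$ is bounded.

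Finally, if $\hdim E>1-\alpha$, we pass to a closed subset of dimension
exactly $1-\alpha$. One exists by Besicovitch's theorem: a closed subset of
$\mathbb R$ of infinite $s$-dimensional Hausdorff measure contains a compact
set of positive finite $s$-dimensional measure \cite[Theorem 4.10]{F}.\qed

\subsection{Proof of part II.}
The set $E$ is the union over $K\in\mathbb N$ of the sets
$\{x\in E:K(x)\le K\}$, and the Hausdorff dimension of a countable union is
the supremum of the dimensions. So we may assume that
$|F(x)-F(y)|\le K|x-y|^\alpha$ for all $x,y\in E$.

Write $a_k=2^kk!^{-\alpha}$ for the amplitudes and $s_k=k!\,a_k$ for the
slopes. Then $a_{k+1}/a_k\to0$ and $s_{k+1}/s_k\to\infty$. Use $k$-cells of
length $1/k!$. For large $k$ and any $k$-cell $J$ that meets $E$, the argument
for \eqref{cell} gives
\[
\frac{s_k}{2}\operatorname{diam}(E\cap J)\le Kk!^{-\alpha}+2a_{k+1}\le3a_{k+1}.
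\]
Hence $M_{k+1}\le(6s_{k+1}/s_k+2)M_k\le7(s_{k+1}/s_k)M_k$ for large $k$. It
follows that $M_k=O(7^ks_k)=O(14^kk!^{1-\alpha})$, and \eqref{box} gives
$\hdim E\le\udim E\le1-\alpha$.\qed

\begin{thebibliography}{9}

\bibitem{ABMP} O. Angel, R. Balka, A. M\'ath\'e and Y. Peres,
\emph{Restrictions of H\"older continuous functions},
Trans. Amer. Math. Soc. \textbf{370} (2018), 4223--4247.

\bibitem{E} M. Elekes,
\emph{Hausdorff measures of different dimensions are isomorphic under the
Continuum Hypothesis}, Real Anal. Exchange \textbf{30} (2004/05);
arXiv:1109.5310.

\bibitem{F} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and
Applications}, 2nd ed., Wiley, 2003.

\bibitem{KK} J.-P. Kahane and Y. Katznelson,
\emph{Restrictions of continuous functions},
Israel J. Math. \textbf{174} (2009), 269--284. Our references are to the
version arXiv:0711.0679.

\bibitem{M} A. M\'ath\'e,
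\emph{Measurable functions are of bounded variation on a set of dimension
$1/2$}, Bull. London Math. Soc. \textbf{45} (2013), 580--594.

\end{thebibliography}
\end{document}
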